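\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\meq}{m^{=}}
\newcommand{\mle}{m^{\le}}

\title{The Price of a Threshold in Non-Adaptive Group Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study noiseless non-adaptive Threshold Group Testing (TGT), where a test is positive if it contains at least $t$ defective items. The threshold $t\ge2$ is fixed, and the test design is arbitrary but has no multi-edges.

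When each of $n$ items is defective with constant probability, we prove that $\Theta(n\log\log(1/\eps))$ tests are necessary and sufficient for error probability $\eps$. If no item joins more than $n^{1-\Omega(1)}$ tests, recovery with high probability takes $\Theta(n\log\log n)$ tests. This disproves the conjecture of van der Hofstad, M\"uller and Riddlesden that order $n\log n$ is needed. For polynomially small error probability, we also locate the prevalence at which TGT becomes harder than Classical Group Testing (CGT).

For error-free recovery of $k$ defectives, we show that the optimal number of tests is $\Theta(n\log n)$ when $\sqrt{n\log n}\le k\le n/2$, and $\Theta(k^2\log n)$ when $n$ is large in terms of $k$. The latter closes, for every $t\ge2$, a logarithmic gap whose counterpart for CGT dates from 1982. For sets of at most $k\le n^{1/6}$ defectives, we determine the optimum up to a factor $\log\log k$.
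\end{abstract}

\noindent\textbf{MSC:} 94A15, 05D40, 62B10.\quad
\textbf{Keywords:} Threshold Group Testing, Linear Regime, Superimposed Codes.

\tableofcontents

\section{Introduction}

An unknown set $S$ of \emph{defective} items is to be identified from pooled tests, all of which are chosen in advance. In \emph{threshold group testing} (TGT), introduced by Damaschke \cite{Dam}, a test is positive exactly when it contains at least $t$ members of $S$. The case $t=1$ is Dorfman's \emph{classical group testing} (CGT) \cite{Dor}. This paper concerns two settings in which a threshold $t\ge2$ is a handicap: high prevalence, and recovery without error.

\subsection{Model}

The items form the set $[n]$. A \emph{design} consists of $m$ tests, and test $a$ is a subset $\partial a\subseteq[n]$. Thus an item appears at most once in a test, and there are no multi-edges. We write $\partial x$ for the set of tests containing item $x$, and call $|\partial x|$ its \emph{degree}. For $S\subseteq[n]$ let
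\[
N_a(S)=|\partial a\cap S|.
\]
The outcome of test $a$ is $\ind\{N_a(S)\ge t\}$. Two sets are \emph{separated} if some test has different outcomes on them. Sets with fewer than $t$ elements cannot be separated from each other.

In the \emph{average case}, the defective set $\bS$ contains each item independently with probability $p$. Let $m(n,p,\eps)$ be the least number of tests for which some design and decoder output $\bS$ with probability at least $1-\eps$. By averaging, randomised designs do no better.

In the \emph{worst case}, let $\meq(n,k)$ be the least number of tests that separate all sets of size $k$. Let $\mle(n,k)$ be the corresponding number for all sets of size between $t$ and $k$. Clearly $\meq(n,k)\le\mle(n,k)$.

Throughout, $t\ge2$ is fixed, and $c,C$ denote positive constants that depend only on $t$ and may change from line to line. Logarithms are natural unless a base is shown.

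\subsection{Main Results and Motivating Question}

Van der Hofstad, M\"uller and Riddlesden \cite{HMR} showed that a threshold can save tests when there are $n^\theta$ defectives, and gave evidence that it costs tests at constant prevalence. They also noted that TGT can simulate CGT if multi-edges or $t-1$ known defectives are available. Without these aids, even individual testing is impossible. This leads to the following question.

\begin{quote}\itshape
Over all test designs, how many additional tests does a threshold cost, and what takes the place of individual testing?
\end{quote}

\subsubsection{The Linear Regime}

Let $p=\alpha\in(0,1)$ be constant. For CGT, testing the $n$ items individually is optimal \cite{Ald}. For TGT, \cite[Theorem 1.5]{HMR} shows that $\Omega(n\log n)$ tests are needed if the tests have bounded size and the items have degree at most $\log^4n$. The authors conjecture that the same holds for every design without multi-edges. Our first theorem shows that the answer is different.

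\begin{theorem}\label{thm:linear}
For every $\alpha\in(0,1)$ there are $K,\Lambda_0>0$, depending on $\alpha$ and $t$, such that the following holds. If $\Lambda=\log(1/\eps)$ satisfies $\Lambda_0\le\Lambda\le\alpha n/20$, then
\[
n\,(\log\Lambda-\log\log\Lambda-K)\ \le\ m(n,\alpha,\eps)\ \le\ Cn\log\Lambda .
\]
The upper bound is attained with a polynomial-time decoder.
\end{theorem}

In other words, the least error probability decays doubly exponentially in $m/n$. Recovery with high probability (w.h.p.) is possible if and only if $m/n\to\infty$. Some upper limit on $\Lambda$ is unavoidable, since $\pr(|\bS|<t)=e^{-O(n)}$.

The design behind Theorem~\ref{thm:linear} has a few items of linear degree. The conjecture also fails when such items are forbidden.

\begin{theorem}\label{thm:degree}
Fix $\alpha,\gamma,\delta\in(0,1)$ and let $p=\alpha$.
\begin{enumerate}[\upshape(a)]
\item If $m\le(1-\delta)n\log\log n$ and all items have degree at most $n^{1-\gamma}$, then every decoder succeeds with probability $o(1)$.
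\item For large $n$ there is a design with at most $Cn\log\log n$ tests, in which all test sizes and item degrees are $O(\log n)$, and for which a polynomial-time decoder succeeds w.h.p.
\end{enumerate}
\end{theorem}

\subsubsection{Intermediate Prevalences}

It is asked in \cite{HMR} where, in the range of $n^{1-o(1)}$ defectives, TGT becomes harder than CGT. The next theorem answers this for polynomially small error probabilities.

\begin{theorem}\label{thm:all}
Let $n$ be large, $p\le1/2$ and $k=pn$. If $\Lambda=\log(1/\eps)$ satisfies $2\log n\le\Lambda\le k/20$, then
\[
c\min\{k\Lambda,\ n\log\Lambda\}\ \le\ m(n,p,\eps)\ \le\ C\min\{k\Lambda,\ n\log\Lambda\}.
\]
\end{theorem}

For $\eps=n^{-2}$ the optimum has order $\min\{k\log n,\,n\log\log n\}$. The optimum for CGT has order $\min\{k\log n,\,n\}$ \cite{BPS}. The two problems therefore part at $k\asymp n/\log n$.

\subsubsection{Recovery Without Error}

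The analogue of individual testing is a design that identifies every set which can be identified at all. It costs a factor $\log n$.

\begin{theorem}\label{thm:universal}
For all $n\ge t$,
\[
n\log(n/t)\ \le\ \mle(n,n)\ \le\ Cn\log n .
\]
The upper bound is attained with a polynomial-time decoder.
\end{theorem}

Our last theorem treats a general number of defectives.

\begin{theorem}\label{thm:worst}
Let $t\le k\le n/2$. Then $\mle(n,k)\le C\min\{k^2,n\}\log n$. Conversely:
\begin{enumerate}[\upshape(a)]
\item $\meq(n,k)\ge c\min\{k^2,\,n\log k\}$;
\item for each fixed $k$, \ $\displaystyle\liminf_{n\to\infty}\frac{\meq(n,k)}{\log_2n}\ge\frac{k^2}{48t^2}$;
\item if $k\ge3$ and $n\ge k^6$, then $\mle(n,k)\ge c\,k^2\log n/\log\log k$.
\end{enumerate}
\end{theorem}

By (a) and (b), both $\meq$ and $\mle$ have order $\min\{k^2,n\}\log n$ when $k\ge\sqrt{n\log n}$ and when $n\ge n_0(k)$. By (c), TGT is strictly harder than CGT for $k=n^\theta$ with $\theta\le1/6$, where $O(k^2)$ classical tests suffice \cite{KS}. Table~\ref{tab} summarises the comparison.

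\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Setting & $t=1$ (known) & Fixed $t\ge2$ (this paper)\\
\hline
Constant prevalence, error $\eps$ & $\Theta(n)$ & $\Theta(n\log\log(1/\eps))$\\
Worst case, $k=n^\theta$, $\theta>1/2$ & $\Theta(n)$ & $\Theta(n\log n)$\\
Worst case, $k=n^\theta$, $\theta\le1/6$ & $\Theta(k^2)$ & $k^2(\log n)^{1-o(1)}$\\
Worst case, $n\ge n_0(k)$ & $\Omega(k^2\log_kn)$, $O(k^2\log n)$ & $\Theta(k^2\log n)$\\
\hline
\end{tabular}
\caption{Optimal numbers of tests. The worst-case rows refer to $\mle$.}
\label{tab}
\end{table}

\subsection{Previous Work}

In the average case with $k=n^\theta$, the threshold of the constant-column design was found in \cite{HMR}, subject to an analytic conjecture for $t\ge3$. Coja-Oghlan, van der Hofstad, Krieg, M\"uller, Riddlesden and Scheftelowitsch \cite{SPOT} attain it in polynomial time. Tran, McMorrow and Scarlett \cite{TMS} allow selectable thresholds and extend the converse to deterministic designs that satisfy regularity conditions.

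In the linear regime, \cite{HMR} gives the restricted lower bound quoted above and an $O(n\log n)$ design. Chan, Cai, Bakshi, Jaggi and Saligrama \cite{Chan} introduced \emph{reference groups}, which are reused in many tests in the hope that they contain exactly $t-1$ defectives. Pairing every item with $O(\log(1/\eps))$ such groups already gives $O(n\log(1/\eps))$ tests at constant prevalence. Theorem~\ref{thm:linear} improves this dependence on $\eps$ exponentially and shows that no further improvement is possible.

In the worst case, Chen and Fu \cite{CF} obtained $O(k^{t+1}\log(n/k))$ tests. Cheraghchi \cite{Che} reduced this to $O(k^2\log k\,\log(n/k))$ and proved the lower bound $\Omega(k^2\log n/\log k)$ in the sparse range. For exactly $k$ defectives and fixed $t$, De Marco, Jurdzi\'nski, Kowalski, R\'o\.za\'nski and Stachowiak \cite{DM} proved the bounds $O(k^2\log(n/k))$ and $\Omega(\min\{k^2,n\})$.

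These lower bounds have the same order as those known for CGT. There, the gap between $k^2\log n/\log k$ and $k^2\log n$ goes back to D'yachkov and Rykov \cite{DR}, and to our knowledge it is still open. We know of no earlier worst-case lower bound for TGT that exceeds the order of the classical ones. The upper bound $O(k^2\log n)$ in Theorem~\ref{thm:worst} is a routine random construction in the style of \cite{Che,DM}. The new parts of that theorem are the upper bound $O(n\log n)$ and the lower bounds.

\subsection{Discussion and Outlook}

\paragraph{Proof Strategy.}
An item is disguised if none of its tests contains exactly $t-1$ other defectives. This event is not monotone, which prevented a full use of the FKG inequality in \cite{HMR}. We first declare a small set of items near $x$, a \emph{hole}, to be non-defective. Every test of $x$ is then either too small to matter or large enough to be filled with $t$ defectives. Filling is a monotone event, so the correlation argument of Aldridge \cite{Ald} applies. For a suitable $x$ the hole has size $O(e^{m/n})$, and this explains the double logarithm.

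The matching design is a binary hierarchy of blocks. A block with at least $t$ defectives is decoded recursively and then serves as a source of reference groups for its sibling. Each level costs only $O(n)$ tests, by a multi-scale random construction of the type used by Koml\'os and Greenberg \cite{KG} and by Cheraghchi \cite{Che}.

For few defectives we use a feature that is absent when $t=1$: a test with \emph{no} other defective does not reveal $x$. Consequently, the union of $t$ disjoint sets that meet the same tests of $x$ disguises $x$. If there are no such sets, the argument behind the sunflower lemma \cite{ER} provides small hitting sets. We use them to encode sets of items with too few bits, in the spirit of entropy compression \cite{MT}. The target bound of order $k\log n$ tests per item parallels the lower bound for selective families \cite{CMS}. Part (b) of Theorem~\ref{thm:worst} also uses an energy increment as in weak regularity \cite{FK}, and part (c) uses the private-subset argument for cover-free families \cite{Fur}.

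\paragraph{Future Directions.}
Our results determine orders of growth, not leading constants. In particular, we do not prove a sharp phase transition in Theorem~\ref{thm:degree}, and we do not address the conjectures of \cite{HMR} on the average case with $k=n^\theta$. In the worst case, we conjecture that $\min\{k^2,n\}\log n$ is the correct order for all $k\le n/2$. We fall short of this by a factor $\log n$ for $n^{1/6}<k<\sqrt{n\log n}$. For smaller $k$ we fall short by a factor $\log\log k$ unless $n\ge n_0(k)$, and our $n_0(k)$ is doubly exponential in $k$.

\subsection{Outline}

Section~\ref{sec:start} introduces disguised items, holes and random tests. Section~\ref{sec:lower} proves the lower bounds of Theorems~\ref{thm:linear}--\ref{thm:universal} and Theorem~\ref{thm:worst}(a). Section~\ref{sec:upper} proves the upper bounds. Section~\ref{sec:sparse} proves parts (b) and (c) of Theorem~\ref{thm:worst}.

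\section{Getting Started}\label{sec:start}

\subsection{Preliminaries}

We use two standard facts, both of which can be found in \cite{JLR}. The Harris--FKG inequality states that increasing events $\mathcal E_i$ under a product measure satisfy $\pr(\bigcap_i\mathcal E_i)\ge\prod_i\pr(\mathcal E_i)$. The Chernoff bound states that a sum $X$ of independent indicators satisfies $\pr(X\le\E X/2)\le e^{-\E X/8}$ and $\pr(X\ge2\E X)\le e^{-\E X/3}$.

\begin{lemma}\label{lem:fill}
For $u\ge t$ and $p\in(0,1)$,
\[
\pr(\Bin(u,p)<t)\le-\log\pr(\Bin(u,p)\ge t)\le\frac{2t^2}{up}.
\]
\end{lemma}

\begin{proof}
The first inequality is $1-w\le-\log w$. For the second, take $t$ disjoint groups of $v=\lfloor u/t\rfloor\ge u/(2t)$ trials. Each contains a success with probability at least $1-e^{-vp}$, and $-\log(1-e^{-vp})\le1/(e^{vp}-1)\le1/(vp)$.
\end{proof}

\subsection{Disguised Items and Holes}

\begin{definition}
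An item $x\notin R$ is \emph{disguised} by $R$ if $N_a(R)\ne t-1$ for all $a\in\partial x$.
\end{definition}

In this case $R$ and $R\cup\{x\}$ are not separated. If $x$ and $x'$ are both disguised by $R$, then $R\cup\{x\}$ and $R\cup\{x'\}$ are not separated either.

For a non-empty set $X$ of items, let
\[
\partial X=\bigcup_{x\in X}\partial x,\qquad h(X)=\sum_{a\in\partial X}\frac1{|\partial a|},
\]
and write $h(x)=h(\{x\})$. Directly from the definition,
\begin{equation}\label{eq:h}
\sum_{x\in[n]}h(x)\le m,\qquad
\bigl|\{a\in\partial X:|\partial a|\le s\}\bigr|\le s\,h(X)\quad\text{for all }s>0.
\end{equation}

\begin{lemma}[Holes]\label{lem:hole}
There is a set $Z\supseteq X$ such that $|\partial a\setminus Z|\ne t-1$ for all $a\in\partial X$, and
\[
|Z|+t-1\le(|X|+t-1)\,e^{h(X)}.
\]
\end{lemma}

\begin{proof}
Start with $Z=X$. While some $a\in\partial X$ has $|\partial a\setminus Z|=t-1$, move one element of $\partial a\setminus Z$ into $Z$. This is possible because $t\ge2$. Afterwards $|\partial a\setminus Z|\le t-2$, so no test is used twice. The test used when $|Z|=i$ has size at most $i+t-1$. For the final $Z$ we obtain
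\[
h(X)\ge\sum_{i=|X|}^{|Z|-1}\frac1{i+t-1}\ge\log\frac{|Z|+t-1}{|X|+t-1}.\qedhere
\]
\end{proof}

We call $Z$ the \emph{hole} of $X$, and call $a\in\partial X$ \emph{open} if $|\partial a\setminus Z|\ge t$. Every other test in $\partial X$ has at most $t-2$ items outside $Z$. Hence
\begin{equation}\label{eq:dis}
\text{if $R\cap Z=\emptyset$ and $N_a(R)\ge t$ for all open $a$, then $R$ disguises every $x\in X$.}
\end{equation}

\subsection{Random Tests}

\begin{lemma}\label{lem:random}
Let $S\ne S'$ satisfy $|S'|\le|S|$ and $\max\{t,j/4\}\le|S|\le j$. A test that contains each item independently with probability $1/(2j)$ separates $S$ and $S'$ with probability at least $c\,|S\setminus S'|/j$.
\end{lemma}

\begin{proof}
It suffices that the test meets $S\cup S'$ in a $t$-subset of $S$ that is not contained in $S'$. The number of such subsets is at least
\[
\frac{|S\setminus S'|}{|S|}\binom{|S|}t\ge\frac{|S\setminus S'|}j\Bigl(\frac j{4t}\Bigr)^t.
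\]
Each occurs with probability at least $(2j)^{-t}(1-1/(2j))^{2j}\ge(2j)^{-t}/4$.
\end{proof}

\begin{corollary}\label{cor:ksq}
For all $n\ge2$ and $k\ge t$ we have $\mle(n,k)\le Ck^2\log n$.
\end{corollary}

\begin{proof}
Let $j\in\{t,2t,4t,\dots\}$ with $j<2k$. There are at most $n^{2j}$ pairs $S\ne S'$ with $t\le|S'|\le|S|$ and $j/2<|S|\le j$. By Lemma~\ref{lem:random} and a union bound, some $Cj^2\log n$ tests separate all of them. Now sum over $j$.
\end{proof}

\section{Information-Theoretic Lower Bound}\label{sec:lower}

\subsection{The Probability of Being Disguised}

\begin{proposition}\label{prop:prob}
Let $\cD_x$ be the event that $\bS\setminus\{x\}$ disguises $x$. If $h(x)\le h$, then
\[
-\log\pr(\cD_x)\le F(h,p):=te^h\log\frac1{1-p}+2t^2he^h\log\frac1p+\frac{4t^2h}p .
\]
\end{proposition}

\begin{proof}
Let $Z$ be the hole of $\{x\}$, so that $|Z|\le te^h$. The probability that $Z\setminus\{x\}$ contains no defective is at least $(1-p)^{te^h}$. Independently of this, consider for each open test $a$ the increasing event $\mathcal E_a=\{N_a(\bS\setminus Z)\ge t\}$.

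By \eqref{eq:h}, at most $2the^h$ open tests have size at most $2te^h$, and each of them has $\pr(\mathcal E_a)\ge p^t$. Every larger test has at least half of its items outside $Z$. For these, Lemma~\ref{lem:fill} gives $-\log\pr(\mathcal E_a)\le4t^2/(p|\partial a|)$, and these bounds sum to at most $4t^2h/p$. The claim follows from the Harris--FKG inequality and \eqref{eq:dis}.
\end{proof}

The event $\cD_x$ does not depend on the status of $x$. On $\cD_x$, any decoder is wrong for at least one of the two possible statuses. By \eqref{eq:h} we can choose $x$ with $h(x)\le m/n$. Thus error probability at most $\eps=e^{-\Lambda}$ requires
\begin{equation}\label{eq:main}
\Lambda\le\log\frac1{\min\{p,1-p\}}+F(m/n,p).
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:linear}]
Let $h=m/n$. By \eqref{eq:main}, $\Lambda\le K'(1+h)e^h$ for some $K'=K'(\alpha,t)$. So either $h\ge\log\Lambda$, or $e^h\ge\Lambda/(K'(1+\log\Lambda))$. Both cases give the claim.
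\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:all}]
Since $k\ge1$, we have $\log(1/p)\le\log n\le\Lambda/2$. So \eqref{eq:main} gives $F(h,p)\ge\Lambda/2$ for $h=m/n$. Suppose that $h\le\eta\min\{p\Lambda,\log\Lambda\}$ with $\eta\le1/2$.

The first term of $F$ is at most $t\sqrt\Lambda$, and the third is at most $4t^2\eta\Lambda$. For the second term we distinguish two cases. If $p\Lambda\le1$, then
\[
he^h\log(1/p)\le e\eta\Lambda\,p\log(1/p)\le\eta\Lambda.
\]
If $p\Lambda>1$, then $he^h\log(1/p)\le\eta\sqrt\Lambda\log^2\Lambda\le\eta\Lambda$ for large $n$. Altogether $F(h,p)\le t\sqrt\Lambda+6t^2\eta\Lambda$. This is a contradiction for $\eta=1/(24t^2)$ and large $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:degree}(a)}

Let $h=(1-\delta/2)\log\log n$. By \eqref{eq:h}, at least $\delta n/2$ items satisfy $h(x)\le h$. We call them \emph{candidates}. As $F(h,\alpha)=o(\log n)$, Proposition~\ref{prop:prob} gives $\pr(\cD_x)\ge n^{-o(1)}$ uniformly over the candidates.

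Call a test \emph{short} if its size is at most $\log^2n$. By the Chernoff bound, w.h.p.\ all other tests contain at least $t+1$ defectives. Let $U_x$ consist of $x$ and all items that share a short test with $x$. For a candidate, \eqref{eq:h} gives $|U_x|\le1+h\log^4n\le\log^5n$. Each item lies in at most $1+n^{1-\gamma}\log^2n$ of the sets $U_x$. A greedy choice therefore yields at least $n^{\gamma/2}$ candidates whose sets $U_x$ are pairwise disjoint.

For each of them, consider the event that no short test $a\in\partial x$ has $N_a(\bS\setminus\{x\})=t-1$. These events are independent and have probability at least $n^{-o(1)}$. So w.h.p.\ at least $n^{\gamma/4}$ of them occur. Consequently, w.h.p.\ there are at least $n^{\gamma/4}$ items whose status can be changed individually without changing any outcome. Call a set $S$ with this property \emph{ambiguous}.

Changing one status multiplies the prior probability by at least $\beta=\min\{\frac\alpha{1-\alpha},\frac{1-\alpha}\alpha\}$. An ambiguous set therefore carries at most a fraction $1/(\beta n^{\gamma/4})$ of the probability of its outcome vector. A decoder is correct on at most one set for each outcome vector. Hence it succeeds with probability at most $o(1)+1/(\beta n^{\gamma/4})=o(1)$. \qed

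\subsection{Many Defectives in the Worst Case}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:universal}]
Choose $x$ with $h(x)\le m/n$, and let $Z$ be its hole. By \eqref{eq:dis}, the set $R=[n]\setminus Z$ disguises $x$. If the design separates all sets of size at least $t$, this forces $|R|\le t-1$. Hence $n\le|Z|+t-1\le te^{m/n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:worst}(a)]
For bounded $k$ the claim follows from $m\ge1$. So let $k$ be large, and suppose that $m\le\eta\min\{k^2,n\log k\}$ with $\eta=1/(128t^3)$. Let $X=\{x,x'\}$ consist of two items with the smallest values of $h(\cdot)$. Then $h(X)\le h:=2m/n$ and $e^h\le\sqrt k$. The hole $Z$ of $X$ has size at most $(t+1)\sqrt k$.

Let $R_0$ contain each item outside $Z$ independently with probability $p=k/(4n)$. By \eqref{eq:h}, only $O(\sqrt k\log k)$ open tests have size at most $2(t+1)\sqrt k$. By Lemma~\ref{lem:fill}, the expected number of larger open tests with $N_a(R_0)<t$ is at most $4t^2h/p\le32t^2\eta k$.

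For each open test with $N_a(R_0)<t$, add $t$ items of $\partial a\setminus Z$ to $R_0$. The resulting set has expected size at most
\[
k/4+O(\sqrt k\log k)+32t^3\eta k\le k-1.
\]
Fix an outcome of size at most $k-1$. Since $n-|Z|\ge k-1$, we can enlarge it outside $Z$ to a set $R$ of size exactly $k-1$. By \eqref{eq:dis}, the $k$-sets $R\cup\{x\}$ and $R\cup\{x'\}$ are not separated.
\end{proof}

\section{Information-Theoretic Upper Bound}\label{sec:upper}

All upper bounds that involve $n\log(\cdot)$ rest on one design.

\begin{proposition}\label{prop:univ}
For every $g\ge2$ there is a design on $g$ items with at most $Cg\log g$ tests and item degrees at most $Cg$, with the following property. A polynomial-time decoder determines whether $|S|\ge t$, and if so, outputs $S$.
\end{proposition}

Together with Corollary~\ref{cor:ksq}, this gives the upper bounds in Theorems~\ref{thm:universal} and~\ref{thm:worst}.

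\subsection{Bridging Two Blocks}

\begin{lemma}\label{lem:bridge}
Let $A,A'$ be disjoint sets of $s$ items each. There are at most $Cs$ tests inside $A\cup A'$ that separate $J\cup S$ from $J\cup S'$ for all $J\subseteq A$ with $|J|\ge t$ and all distinct $S,S'\subseteq A'$ of size less than $t$.
\end{lemma}

\begin{proof}
Fix a power of two $j$ with $2\le j<2s$, and consider the sets $J$ with $j/2<|J|\le j$. Form a random test by including each item of $A$ with probability $1/(2j)$ and each item of $A'$ with probability $1/2$, independently. By symmetry we may assume that there is an item $x\in S\setminus S'$. The test separates the two sets if it contains exactly $t-1$ items of $J$ and meets $S\cup S'$ only in $x$. This has probability at least
\[
\binom{|J|}{t-1}(2j)^{-(t-1)}\Bigl(1-\frac1{2j}\Bigr)^j2^{-2t}\ge c.
\]
There are at most $(2es/j)^j(s+1)^{2t}$ triples $(J,S,S')$. By a union bound, some
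\[
C\bigl(j\log(2es/j)+\log(s+1)\bigr)
\]
tests handle all of them. The sum of these numbers over the powers of two $j<2s$ is $O(s)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:univ}}

After adding phantom non-defective items, we may assume that $g$ is a power of two. The construction is recursive. For a single item we use the one test that contains it. For a set $V$ of $2s$ items, split $V$ into halves $A,A'$ and take:
\begin{enumerate}[(i)]
\item the designs for $A$ and for $A'$;
\item the tests of Lemma~\ref{lem:bridge} for $(A,A')$ and for $(A',A)$;
\item $C\log(2s)$ tests that separate all subsets of $V$ of size between $t$ and $2t$, which exist by Corollary~\ref{cor:ksq};
\item the test $V$.
\end{enumerate}
Parts (ii)--(iv) have $O(s)$ tests. The recursion therefore gives $O(g\log g)$ tests in total, and each item has degree $O(g+g/2+\dots)=O(g)$.

Test (iv) shows whether $|S\cap V|\ge t$. Suppose that it does. By induction, (i) shows which halves contain at least $t$ defectives and identifies the defectives in those halves. If both halves do, we are done. If exactly one does, then exactly one subset of the other half of size less than $t$ is consistent with (ii). If neither does, then $t\le|S\cap V|\le2t-2$, and (iii) determines $S\cap V$. In each case the decoder checks at most $(g+1)^{2t}$ candidate sets, so it runs in polynomial time. \qed

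\subsection{Average-Case Designs}

\begin{lemma}\label{lem:ref}
If $t\le\Lambda\le pn/20$, then $m(n,p,e^{-\Lambda})\le Cn\log(\Lambda/p)$, with a polynomial-time decoder.
\end{lemma}

\begin{proof}
Fix a set $W$ of $g=\lceil8\Lambda/p\rceil\le n/2$ items. By the Chernoff bound, $W$ contains at least $t$ defectives with probability at least $1-e^{-\Lambda}$. Split the other items into at most $n/g$ blocks of size at most $g$. For each block $B$, apply the design of Proposition~\ref{prop:univ} to $B\cup W$. This uses at most $Cn\log g$ tests. If $W$ contains at least $t$ defectives, every set $B\cup W$ is decoded correctly.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:linear}]
Apply Lemma~\ref{lem:ref} with $p=\alpha$, and choose $\Lambda_0\ge\max\{t,1/\alpha\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}(b)]
Let $g=\lceil(16/\alpha)\log n\rceil$. Partition the items into blocks of size between $g$ and $2g$, and apply Proposition~\ref{prop:univ} to each block. The bounds on the number of tests, the test sizes and the degrees follow. A block has fewer than $t$ defectives with probability at most $n^{-2}$, so the error probability is at most $1/n$.
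\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:all}]
We first show that $Ck\Lambda$ tests suffice. By the Chernoff bound, $|\bS|\in[k/2,2k]$ except with probability $2e^{-k/8}\le\eps/2$. Take independent tests as in Lemma~\ref{lem:random} with $j=\lfloor2k\rfloor$. The decoder outputs a consistent set of size in $[k/2,2k]$.

Fix $S$ of such a size. There are at most $(n+1)^{2d}$ competitors $S'$ with
\[
\max\{|S\setminus S'|,|S'\setminus S|\}=d.
\]
By Lemma~\ref{lem:random}, applied to the larger of the two sets, each test separates $S$ from $S'$ with probability at least $cd/k$. Since $\Lambda\ge2\log n$, taking $m=Ck\Lambda$ with $C$ large gives
\[
\sum_{d\ge1}(n+1)^{2d}e^{-cdm/k}\le\eps/2.
\]
Hence $m(n,p,\eps)\le Ck\Lambda$. If $p\Lambda\le1$, then $k\Lambda$ is the smaller term in the theorem. If $p\Lambda>1$, Lemma~\ref{lem:ref} also gives $m(n,p,\eps)\le Cn\log(\Lambda^2)$.
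\end{proof}

\section{Few Defectives in the Worst Case}\label{sec:sparse}

We use the following observation twice. Suppose that a family of non-empty sets, each of size at most $s$, does not contain $q$ pairwise disjoint members. Then it has a \emph{hitting set} of size at most $(q-1)s$, that is, a set meeting every member. Indeed, the union of a maximal disjoint subfamily is such a set.\subsection{An Encoding of Light Sets}

Let $k\ge2t+1$ and $r=\lfloor(k-1)/(2t)\rfloor$, so that
\begin{equation}\label{eq:r}
2tr\le k-1<2t(r+1),\qquad r\ge k/(4t).
\end{equation}
Fix distinct items $x,x'$, and let $\cA=\partial x\cup\partial x'$. Call a set $P\subseteq[n]\setminus\{x,x'\}$ of size $2r$ \emph{$D$-light} if
\[
\sum_{a\in\cA:\ N_a(Q)=0}\bigl(1+N_a(P)\bigr)\le D
\qquad\text{for all }Q\subset P\text{ with }|Q|=r.
\]

\begin{lemma}\label{lem:light}
If the design separates all $k$-sets, then there are at most $n^r(2k)^r2^D$ sets that are $D$-light.
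\end{lemma}

\begin{proof}
For $P\subseteq[n]\setminus\{x,x'\}$ with $r<|P|\le2r$, define the \emph{pattern}
\[
V(P)=\{a\in\cA:N_a(P)>0\}.
\]
Suppose that $2t$ pairwise disjoint sets $P_1,\dots,P_{2t}$ have the same pattern $v$. By \eqref{eq:r}, there is a set $R$ of size $k-1$ with
\[
P_1\cup\dots\cup P_t\subseteq R\subseteq P_1\cup\dots\cup P_{2t}.
\]
Then $N_a(R)\ge t$ for $a\in v$, and $N_a(R)=0$ for $a\in\cA\setminus v$. As $t\ge2$, the set $R$ disguises both $x$ and $x'$, a contradiction. Hence, for each $v$, the sets with pattern $v$ have a hitting set $T(v)$ of size at most $4tr\le2k$.

Let $P$ be $D$-light. Starting from $P'=P$, repeatedly delete the smallest element of $P'\cap T(V(P'))$ until a set $Q$ of size $r$ remains. Record:
\begin{enumerate}[(i)]
\item the set $Q$;
\item the numbers $N_a(P)$ for those $a\in\cA$ with $N_a(Q)=0$;
\item for each deleted item, its rank in the hitting set from which it was taken.
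\end{enumerate}
There are at most $n^r$ choices for (i) and $(2k)^r$ for (iii). Given $Q$, the number $\ell$ of entries in (ii) is known, and their sum is at most $D-\ell$. So there are at most $\binom{\lfloor D\rfloor}{\ell}\le2^D$ choices for (ii).

These records determine $P$. Every test of $\cA$ that meets $Q$ belongs to the pattern at every step. For the other tests, (ii) gives the initial counts. So we know $V(P)$, and (iii) gives the first deleted item. We subtract it from the counts, obtain the next pattern, and continue.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:worst}(b)}

To produce many light sets, we pass to a subpopulation on which the tests are nearly uncorrelated.

\begin{lemma}\label{lem:reg}
For every $\delta>0$ there is a set $X$ of at least $n2^{-1-4/\delta^2}$ items with the following property. Put $\pi_a=N_a(X)/|X|$, and let $y$ be uniform on $X$. Then
\begin{equation}\label{eq:reg}
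\E\Bigl|\frac1m\sum_a\phi_a\bigl(\ind\{y\in\partial a\}-\pi_a\bigr)\Bigr|\le\delta
\qquad\text{for all }\phi\in[-1,1]^m.
\end{equation}
\end{lemma}

\begin{proof}
Start with a set $X$ whose size is a power of two and at least $n/2$. Suppose that \eqref{eq:reg} fails for some $\phi$, so that in particular $|X|\ge2$. Let $f(y)=\frac1m\sum_a\phi_a\ind\{y\in\partial a\}$. Split $X$ into an upper and a lower half according to the value of $f$, and let $M$ be a median of $f$ lying between the halves. The densities of the tests in the two halves have the form $\pi_a\pm d_a$, and
\[
\frac1m\sum_a\phi_ad_a=\E|f-M|\ge\frac12\,\E|f-\E f|>\frac\delta2 .
\]
By Cauchy--Schwarz, $\frac1m\sum_ad_a^2>\delta^2/4$. So passing to one of the halves increases $\frac1m\sum_a\pi_a^2$ by more than $\delta^2/4$. This quantity lies in $[0,1]$, so the process stops after at most $4/\delta^2$ halvings.
\end{proof}

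If $k\le2t$, the theorem follows from $m\ge\log_2\binom nk\ge\log_2n$. So let $k\ge2t+1$, and take a design that separates all $k$-sets. Apply Lemma~\ref{lem:reg} with
\[
\delta=\bigl(4r\cdot4^r(2r+2)^2\bigr)^{-1}.
\]
Draw $x,x',y_1,\dots,y_{2r}$ independently and uniformly from $X$. For $I\subset[2r]$ with $|I|=r$, set
\[
\Psi_I=\frac1m\sum_a\bigl(\ind\{x\in\partial a\}+\ind\{x'\in\partial a\}\bigr)
\prod_{i\in I}\ind\{y_i\notin\partial a\}\,
\Bigl(1+\sum_{i\notin I}\ind\{y_i\in\partial a\}\Bigr).
\]
Since $w(1+w)e^{-w}\le1$ for $w\ge0$,
\[
\E\Psi_I=\frac1m\sum_a2\pi_a(1-\pi_a)^r(1+r\pi_a)\le\frac2r .
\]

Now reveal the $2r+2$ random items one at a time. Each summand of $\Psi_I$ lies in $[0,2r+2]$. So when an item $y$ is revealed, the conditional expectation of $\Psi_I$ changes by
\[
\frac1m\sum_a\phi_a\bigl(\ind\{y\in\partial a\}-\pi_a\bigr),
\]
where the coefficients depend only on the earlier items and satisfy $|\phi_a|\le2r+2$. By \eqref{eq:reg}, $\E|\Psi_I-\E\Psi_I|\le(2r+2)^2\delta$. There are at most $4^r$ sets $I$. Hence, by Markov's inequality, with probability at least $3/4$ we have $\Psi_I\le3/r$ for all $I$.

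For large $n$, the $2r+2$ items are also distinct with probability at least $3/4$. When both events occur, $\{y_1,\dots,y_{2r}\}$ is $(3m/r)$-light for the pair $x,x'$. So some pair $x\ne x'$ has at least $|X|^{2r}/(2(2r)!)$ such sets, and Lemma~\ref{lem:light} yields
\[
\frac{|X|^{2r}}{2\,(2r)!}\le n^r(2k)^r\,2^{3m/r}.
\]
The ratio $n/|X|$ is bounded in terms of $k$ and $t$. Therefore $m\ge\frac{r^2}3\log_2n-O_{k,t}(1)$, and \eqref{eq:r} completes the proof. \qed

\subsection{Disjoint Sets with Equal Sums}

For polynomial $n$ we cannot afford Lemma~\ref{lem:reg}. We use instead a pigeonhole principle whose output can be required to have a given increasing property.

\begin{lemma}\label{lem:sums}
Let $Y\subseteq[n]$, let $\Gamma$ be a finite abelian group, and let $s:Y\to\Gamma$. Write $s(P)=\sum_{y\in P}s(y)$. Let $X_1,\dots,X_j\subseteq Y$ have size at least $N$, and let $y_i\in X_i$ be independent and uniform. Let $\cU$ be a family of non-empty subsets of $Y$, closed under taking supersets, with $\pr(\{y_1,\dots,y_j\}\in\cU)\ge1/2$. If
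\[
|\Gamma|<\Bigl(\frac N{8tj^4}\Bigr)^j,
\]
then $\cU$ has $t$ pairwise disjoint members, each of size at most $2j$, on which $s$ takes the same value.
\end{lemma}

\begin{proof}
Suppose not. Then for each $\gamma\in\Gamma$, the members of $\cU$ with size at most $2j$ and sum $\gamma$ have a hitting set $T(\gamma)$ of size at most $2tj$. The hypothesis also gives $N>8tj^4$.

\emph{Marking items.} Draw $j$ independent copies of the tuple $(y_1,\dots,y_j)$, and let $P_\ell$ be the set of entries of the $\ell$th copy. We mark items $z_1,\dots,z_j$ in $j$ stages. Stage $\ell$ \emph{succeeds} if $P_\ell\in\cU$, $|P_\ell|=j$, and $P_\ell$ contains none of $z_1,\dots,z_{\ell-1}$. Given that the earlier stages succeeded, this has probability at least $1/2-2j^2/N\ge1/4$.

In that case, start from $S=P_\ell\cup\{z_1,\dots,z_{\ell-1}\}$. Repeatedly delete from $S$ the smallest element of $S\cap T(s(S))$, and stop when the deleted item belongs to $P_\ell$. Call this item $z_\ell$. As long as $P_\ell\subseteq S$, we have $S\in\cU$ and $|S|\le2j$, so the procedure is well defined. It takes at most $j$ steps. Deletions are local to the stage: the next stage starts again with all marked items. All stages succeed with probability at least $4^{-j}$.

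\emph{Encoding.} For a successful outcome, record:
\begin{enumerate}[(i)]
\item for each $\ell$, the position $i_\ell$ of $z_\ell$ in the $\ell$th tuple, and the other $j-1$ entries of that tuple;
\item the sum $\gamma=s(z_1)+\dots+s(z_j)$;
\item for each $\ell$, the \emph{last} stage in which $z_\ell$ is deleted, the step of that stage at which this happens, and the rank of $z_\ell$ in the hitting set used at that step.
\end{enumerate}

\emph{Decoding.} We replay the stages in the order $j,j-1,\dots,1$. Suppose that on reaching stage $\ell$ we know every marked item that is deleted in a later stage, together with its index. In particular we know $z_{\ell+1},\dots,z_j$. So we can compute the initial sum of stage $\ell$, which is
\[
\gamma-\sum_{\ell'>\ell}s(z_{\ell'})+s(P_\ell\setminus\{z_\ell\}).
\]
At each step we know $s(S)$, and hence $T(s(S))$. If the step is listed in (iii), we read off the deleted item and its index. Otherwise, the deleted item is deleted again in a later stage and is therefore already known. It is then the smallest element of $T(s(S))$ among the known items $z_{\ell'}$ with $\ell'\le\ell$ that have not yet been deleted in this stage, because all of these lie in $S$. In both cases we identify the item and update $s(S)$. The stage ends when $z_\ell$ is deleted. This preserves the assumption for stage $\ell-1$, so the records determine the outcome.

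\emph{Counting.} Fix the positions $i_\ell$ and the records (ii) and (iii). There is at most one successful outcome for each choice of the unmarked entries. These outcomes have total probability at most $\prod_\ell|X_{i_\ell}|^{-1}\le N^{-j}$. There are $j^j$ choices for the positions, $|\Gamma|$ for (ii), and at most $(2tj^3)^j$ for (iii). Hence $4^{-j}\le|\Gamma|\,(2tj^4/N)^j$, contradicting the hypothesis.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:worst}(c)}

For bounded $k$ the claim follows from $m\ge\log_2n$, so let $k$ be large. Put
\[
j=\Bigl\lfloor\frac k{5t}\Bigr\rfloor,\qquad
\mu=\log\log k,\qquad
b=\max\Bigl\{1,\Bigl\lfloor\frac{\log n}{24\log k}\Bigr\rfloor\Bigr\}\ge\frac{\log n}{48\log k}.
\]
Suppose that a design has $m\le\eta j^2\log n/\mu$ tests, where $\eta=1/(384et)$. Adding empty tests if necessary, we may assume that $m\ge b$. We shall find an item $x$ that is disguised by a set $R$ with $t\le|R|\le k-1$.

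\paragraph{Choosing $x$.}
Call a test \emph{large} if its size is at least $\mu n/j$, and \emph{small} otherwise. Let $\cS(x)$ be the set of small tests containing $x$, and let
\[
w(x)=\sum_{a\in\partial x\text{ large}}e^{-j|\partial a|/n}.
\]
For uniform $x$ we have $\E|\cS(x)|\le m\mu/j$. Since $ue^{-u}$ decreases for $u\ge1$, also $\E w(x)\le m\mu e^{-\mu}/j$. By Markov's inequality, each of
\begin{equation}\label{eq:x}
|\cS(x)|\le4\eta j\log n,\qquad w(x)\le\frac{4\eta j\log n}{\log k}
\end{equation}
fails with probability at most $1/4$. We also require that
\begin{equation}\label{eq:int}
\text{any at most $b$ large tests in $\partial x$ have at least $n^{5/6}$ items in common.}
\end{equation}
For $b=1$ this always holds, as $\mu n/j\ge n/k\ge n^{5/6}$. For $b\ge2$, the number of sets of at most $b$ tests is at most
\[
(em/b)^b\le(48ek^2\log k)^b\le k^{3b}\le n^{1/8}.
\]
So at most $n^{1/8+5/6}\le n/4$ items violate \eqref{eq:int}. We may therefore fix $x$ satisfying \eqref{eq:x} and \eqref{eq:int}.

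Let $\Gamma=(\mathbb Z/t\mathbb Z)^{\cS(x)}$ and $s(y)=(\ind\{y\in\partial a\})_{a\in\cS(x)}$. Put $N=n^{5/6}/2$. Since $j^4\le n^{2/3}/(5t)^4$ and $4\eta\log t<1/6$,
\[
|\Gamma|\le n^{4\eta j\log t}<n^{j/6}\le\Bigl(\frac N{8tj^4}\Bigr)^j .
\]
Thus the condition on $|\Gamma|$ in Lemma~\ref{lem:sums} holds. The union of the $t$ sets that the lemma provides meets every test of $\cS(x)$ in a multiple of $t$ items.

\paragraph{Filling most large tests.}
Take $X_1=\dots=X_j=Y=[n]\setminus\{x\}$. The random tuple misses a test $a\in\partial x$ with probability at most
\[
e^{-j(|\partial a|-1)/n}\le e\cdot e^{-j|\partial a|/n}.
\]
Let $\cU$ consist of the non-empty subsets of $Y$ that miss at most $2e\,w(x)$ large tests of $\partial x$. By Markov's inequality, the tuple lies in $\cU$ with probability at least $1/2$. Let $R_1$ be the union of the $t$ sets given by Lemma~\ref{lem:sums}. A large test that meets all $t$ sets contains at least $t$ items of $R_1$. The number of remaining large tests in $\partial x$ is at most
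\[
2et\,w(x)\le\frac{j\log n}{48\log k}\le jb.
\]

\paragraph{Filling the remaining large tests.}
Distribute these tests among $j$ groups of at most $b$ tests each. Let $Y=[n]\setminus(R_1\cup\{x\})$, and let $X_i$ consist of the items of $Y$ that lie in all tests of the $i$th group. By \eqref{eq:int}, $|X_i|\ge n^{5/6}-k\ge N$. Apply Lemma~\ref{lem:sums} to the family of subsets of $Y$ that meet every $X_i$, and let $R_2$ be the union of the resulting $t$ sets.

The set $R=R_1\cup R_2$ satisfies $t\le|R|\le4tj\le k-1$. Every large test of $x$ contains at least $t$ items of $R$. Every small test of $x$ contains a multiple of $t$ items of $R$, and $t-1$ is not such a multiple. So $R$ disguises $x$, and the design does not separate $R$ from $R\cup\{x\}$. Hence
\[
\mle(n,k)>\frac{\eta j^2\log n}{\log\log k},
\]
which proves the claim. \qed

\end{document}
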